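\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\wh}{\widehat}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\dd}{\mathfrak d}
\newcommand{\on}{\operatorname}

\begin{document}

\title[Folded $t$-characters and quantum affine algebras]
{Folded $t$-characters and quantum affine algebras in characteristics 2 and 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

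\begin{abstract}
Let $\g$ be a non-simply laced simple Lie algebra with lacing number $d$.
Frenkel, Hernandez and Reshetikhin asked whether the second classical limit
of the deformed $\mathcal W$-algebra of $\g$, the ring of folded
$t$-characters, is the character ring of a Hopf algebra analogous to a
quantum affine algebra. We prove that such a Hopf algebra, with a spectral
parameter, exists if and only if the ground field has characteristic $d$. In
particular, there is none over $\C$. In characteristic $d$ the twisted
quantum affine algebra is a solution. Over the same fields we show that Tate
cohomology turns equivariant representations of the simply-laced quantum
affine algebra into representations of the Langlands dual algebra
$U_t({}^L\wh\g)$, compatibly with transfer-matrices. We also prove the
conjecture of the same authors on folded $t$-characters and monomial
crystals.
\end{abstract}

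\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Two classical limits}
Frenkel and Reshetikhin \cite{FR1} attached to a simple Lie algebra $\g$ an
algebra $\mathcal W_{q,t}(\g)$ which becomes commutative when either
parameter tends to $1$. The limit $t\to1$ gives the ring of $q$-characters
of the quantum affine algebra $U_q(\wh\g)$ \cite{FR2,FM}. This Hopf algebra
provides the $R$-matrices and the transfer-matrices of the XXZ-type models.

Suppose that $\g$ is not simply-laced. Then $\g$ is the fixed subalgebra of
a diagram automorphism $\sigma$, of order $d\in\{2,3\}$, of a simply-laced
Lie algebra $\g'$, and the limit $q\to1$ gives a different ring
$\K^-_t(\g)$. Frenkel, Hernandez and Reshetikhin \cite{FHR} showed that it is
spanned by the \emph{folded $t$-characters}. These are the $t$-characters of
$U_t(\wh{\g'})$ in which the variables in each $\sigma$-orbit are
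identified. They related this ring to the folded Bethe Ansatz equations,
which arise from $q$-opers, and they raised the following question
\cite[Remark 3.2]{FHR}.

\begin{quote}
Does $\K^-_t(\g)$ come from a Hopf algebra $\A_t(\g)$ in the way that the
ring of $q$-characters comes from $U_q(\wh\g)$?
\end{quote}

There was a hint already in \cite[Sect.~6.3]{FR1}. The elements of
$\K^-_t(\g)$ look like characters of the twisted quantum affine algebra
$U_t(\wh\g^\vee)$ attached to $(\g',\sigma)$, with all roots of unity erased.
As pointed out in \cite[Sect.~4.3]{FHR}, this operation had no meaning in
representation theory. The ring $\K^-_t(\g)$ has since been quantized and
given canonical bases and cluster structures, under the name of
\emph{virtual} Grothendieck ring \cite{KO,JLO,JO}. These constructions do not
produce a Hopf algebra.

\subsection{The main result}
We show that the answer depends on the ground field. Let $\kk$ be an
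algebraically closed field, and let $t\in\kk^\times$ not be a root of unity.
Let $I$ be the set of nodes of $\g$ and $h$ the Coxeter number. Denote by
$F_{i,a}$ the folded character of the fundamental representation with highest
monomial $Y_{i,a}$, and let
\[
\K(\g)\subset\Z[Y_{i,a}^{\pm1}]_{i\in I,\,a\in\kk^\times}
\]
be the subring generated by the $F_{i,a}$. By \cite[Theorem 4.3]{FHR}, the
$F_{i,a}$ with $a\in t^\Z$ generate $\K^-_t(\g)$ over $\C$.

If $\A$ is a $\Z$-graded Hopf algebra and $V$ is an $\A$-module, the
\emph{shift} $V(a)$ is the space $V$ on which $x$ of degree $n$ acts as
$a^nx$. This is how the spectral parameter enters for quantum affine
algebras.

\begin{defn}\label{real}
A \emph{realization} of $\K(\g)$ over $\kk$ is a triple $(\A,\CC,\chi)$. Here
$\A$ is a $\Z$-graded Hopf algebra over $\kk$, and $\CC$ is a full
subcategory of finite-dimensional $\A$-modules which contains the trivial
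module and is closed under direct sums, subquotients, tensor products and
shifts. The map $\chi:K_0(\CC)\to\K(\g)$ is a ring isomorphism such that:
\begin{itemize}
\item[(R1)] $\chi(V)$ has non-negative coefficients for all $V$ in $\CC$;
\item[(R2)] $\chi(V(a))$ is obtained from $\chi(V)$ by
$Y_{i,b}\mapsto Y_{i,ab}$;
\item[(R3)] for each $i\in I$ there is a module $V_i$ with
$\chi(V_i)=F_{i,1}$, and the modules $V_i\otimes V_i(t^2)$ and
$V_i\otimes V_i(t^h)$ are reducible.
\end{itemize}
\end{defn}

Condition (R3) holds as soon as the folded characters of representations of
$U_t(\wh{\g'})$ are characters of modules. Its two reducibility statements
reflect the first relation of the $T$-system and the existence of duals. Some
such condition is needed to make the question meaningful: $\K(\g)$ is a
polynomial ring in the $F_{i,a}$, so as an abstract ring it is the
Grothendieck ring of any untwisted quantum affine algebra of the same rank.

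\begin{thm}\label{main}
Let $\g$ be a non-simply laced simple Lie algebra.
\begin{itemize}
\item[(i)] If $\on{char}\kk\neq d$, then $\K(\g)$ has no realization over
$\kk$. In particular, it has none over $\C$.
\item[(ii)] If $\on{char}\kk=d$, then the twisted quantum affine algebra
$\A_t(\g)=U_t(\wh\g^\vee)$ over $\kk$ gives a realization. Here $\CC$
consists of all finite-dimensional modules of type $1$, and $\chi$ records
the eigenvalues of the Cartan--Drinfeld generators.
\end{itemize}
\end{thm}

Part (ii) explains the observation of \cite{FR1}: erasing the $d$th roots of
unity is reduction modulo $d$.

Part (i) assumes nothing about generators and relations of $\A$. We show that
every realization has $R$-matrices, and we study the order $n_i$ of the pole
of the $R$-matrix on $V_i\otimes V_i^*$. On the one hand, the $n_i$
symmetrize the Cartan matrix of $\g$. On the other hand, the equation
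$(z-1)^{n_i}=0$ defines a subgroup scheme of the multiplicative group, so
$n_i$ is $1$ or a power of the characteristic. The first step adapts the
invariants $\dd$ and $\Lambda^\infty$ of Kashiwara, Kim, Oh and Park
\cite{KKOP1}. They used these invariants to attach a root system to each
quantum affine algebra, and found that it is always simply-laced
\cite{KKOP2}.

\subsection{Folded models and Langlands duality}
The central conjecture of \cite{FHR} places a representation of the Langlands
dual algebra $U_t({}^L\wh\g)$ inside the part of a $U_t(\wh{\g'})$-module on
which the spectrum of the Hamiltonians is $\sigma$-invariant. It is a
statement about graded vector spaces. No action is proposed, and no coproduct
on $U_t(\wh{\g'})^\sigma$ is available; see
\cite[Remarks 3.2 and 5.5(4)]{FHR}.

In characteristic $d$ both difficulties are resolved by passing from
invariants to Tate cohomology,
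\[
\T W=\on{Ker}(\sigma-1)/\on{Im}(1+\sigma+\dots+\sigma^{d-1}).
\]
We prove in Theorem \ref{tate} that the products of Chevalley generators over
$\sigma$-orbits make $\T W$ a module over $U_t({}^L\wh\g)=\A_t({}^L\g)$, and
we compute its $t$-character. The fundamental spin chains of ${}^L\wh\g$,
with their transfer-matrices, are obtained in this way from spin chains of
$\wh{\g'}$ (Corollary \ref{chains}). These results concern characteristic $d$
only. We do not prove the conjecture of \cite{FHR} over $\C$.

Tate cohomology was used to realize Langlands functoriality by Treumann and
Venkatesh \cite{TV}. A reduction of this kind for the negative halves of
quantum groups is due to Shoji and Zhou \cite{SZ}.

\subsection{Plan of the paper}
Section \ref{notation} collects the combinatorial facts we need. Parts (ii)
and (i) of Theorem \ref{main} are proved in Sections \ref{exist} and
\ref{obstruction}, which are independent of each other. Section \ref{tatesec}
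treats Tate cohomology, and Section \ref{examples} gives examples. In Section
\ref{crystals} we prove \cite[Conjecture 8.2]{FHR}, which describes the
monomials of folded characters by crystals.

\section{Notation and setup}\label{notation}

\subsection{Lie algebras}
The pair $(\g,\g')$ is one of $(B_n,D_{n+1})$, $(C_n,A_{2n-1})$, $(F_4,E_6)$,
$(G_2,D_4)$. We view a node $i\in I$ as a $\sigma$-orbit of nodes $i'$ of
$\g'$, and put $d_i=d/|i|$. The Cartan matrices are related by
$C_{ij}=\sum_{i'\in i}C'_{i'j'}$ for any $j'\in j$. We write
$\wh I=I\sqcup\{0\}$.

The twisted affine algebra attached to $(\g',\sigma)$ is denoted by
$\wh\g^\vee$. Its finite part is $\g$, and $\alpha_0=\delta-\theta_s$, where
$\theta_s$ is the highest short root. The same construction applied to
${}^L\g$ gives ${}^L\wh\g$.

\subsection{Folded characters}
The identification $Y_{j',a}\mapsto Y_{j,a}$ sends the monomial $A_{j',a}$ of
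the theory of $q$-characters to
\[
A_{j,a}=Y_{j,at}Y_{j,at^{-1}}\prod_{l\neq j}Y_{l,a}^{C_{lj}}.
\]
A monomial is \emph{dominant} if its exponents are non-negative, and
$Y_{i,a}$ has weight $\omega_i$. Folding the description of the fundamental
$q$-characters in \cite[Sect.~6]{FM} gives the following two facts.
\begin{itemize}
\item[(F1)] $F_{i,a}=Y_{i,a}+Y_{i,a}A_{i,at}^{-1}+\cdots$, where each further
monomial is $Y_{i,a}A_{i,at}^{-1}$ times a non-empty product of the
$A_{j,at^r}^{-1}$ with $r\geq2$.
\item[(F2)] The monomial $Y_{i,at^h}^{-1}$ occurs once in $F_{i,a}$. Every
other monomial has greater weight and involves only the $Y_{j,at^r}^{\pm1}$
with $0\leq r<h$.
\end{itemize}

Following \cite{FM}, call a monomial in the $Y_{j,at^r}^{\pm1}$
\emph{right-negative} if it is not $1$ and its non-zero exponents at the
largest $r$ that occurs are negative. Such monomials are not dominant, and
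they are closed under products. The formula for $A_{j,a}$ gives:
\begin{itemize}
\item[(N)] A monomial in the $Y_{j,at^r}^{\pm1}$ with $r\leq s$, multiplied
by a product of the $A_{j,at^r}^{-1}$ in which some $r\geq s$, is
right-negative.
\end{itemize}

\begin{lem}\label{dom}
Dominant monomials are counted with multiplicity.
\begin{enumerate}
\item The products of the $F_{i,a}$ form a basis of $\K(\g)$. Every non-zero
element of $\K(\g)$ contains a dominant monomial.
\item In a product of the $F_{i,b}$ with $b\in\{a,at\}$, all monomials except
the highest one are right-negative.
\item The dominant monomials of $F_{j,at^{-1}}F_{j,at}$ are the highest one
and $\prod_{l\neq j}Y_{l,a}^{-C_{lj}}$.
\item For $r\geq h$, the only dominant monomial of $F_{i,a}F_{j,at^r}$ is the
highest one, unless $(j,r)=(i,h)$. In that case there is exactly one more,
namely $1$.
\item If $1$ occurs in $F_{i,a}F_{i,b}$, then $b=at^{\pm h}$.
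\end{enumerate}
\end{lem}

\begin{proof}
For (1), take a non-trivial linear combination of products. A highest
monomial of maximal weight in it cannot cancel. Parts (2) and (3) follow from
(F1) and (N) with $s=1$.

For (4), let $mm'$ be dominant, with $m$ and $m'$ taken from the two factors.
By (N) with $s=r$, we have $m'=Y_{j,at^r}$. If $m$ is not highest, it has a
negative exponent, which $m'$ must cancel. By (F2), $m=Y_{i,at^h}^{-1}$.

For (5), let $mm'=1$. Neither monomial is $1$, so $b\in at^\Z$. They are not
both right-negative, so one of them is highest. The other then has weight
$-\omega_i$, and (F2) applies.
\end{proof}

Parts (1) and (2) also hold for the unfolded ring $\K(\g')$.

\section{Twisted quantum affine algebras in characteristic $d$}\label{exist}

In this section $\on{char}\kk=d$. Let $\mathbb K$ be an algebraic closure of
the fraction field of the Witt vectors of $\kk$. Its valuation ring $\OO$ has
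residue field $\kk$. Fix a lift of $t$ to $\OO$, again denoted by $t$, and a
primitive $d$th root of unity $\zeta\in\OO$. All the elements $1-t^n$ with
$n\neq0$ are units, while $\zeta$ reduces to $1$.

The lift $t$ is transcendental over $\mathbb Q$. The facts recalled next
concern objects defined over $\overline{\mathbb Q(t)}$, so they hold over
$\mathbb K$.

\subsection{Reminder on characteristic zero}\label{reminder}
Put $d_0=1$, $t_i=t^{d_i}$ and $(\alpha_i,\alpha_i)=2d_i$. The algebra
$U=U_t(\wh\g^\vee)$ over $\mathbb K$ has generators $e_i,f_i$ and commuting
generators $k_i^{\pm1}$, $i\in\wh I$. They satisfy the Serre relations and
\begin{equation}\label{chev}
\begin{gathered}
k_ie_jk_i^{-1}=t^{(\alpha_i,\alpha_j)}e_j,\qquad
k_if_jk_i^{-1}=t^{-(\alpha_i,\alpha_j)}f_j,\\
[e_i,f_j]=\delta_{ij}\frac{k_i-k_i^{-1}}{t_i-t_i^{-1}},\qquad k_\delta=1.
\end{gathered}
\end{equation}
The $k_i$ are group-like, $\Delta(e_i)=e_i\otimes1+k_i\otimes e_i$ and
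$\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i$. The $\Z$-grading is given by
$\deg e_i=-\deg f_i=\delta_{i0}$. We use the following facts from
\cite{Be,D1,D2}.

\begin{itemize}
\item[(D1)] The extended affine braid group acts on $U$. It is generated by
the $T_i$ and by commuting elements $T_{\omega_i}$, $i\in I$. For $j\neq i$,
$T_{\omega_j}$ commutes with $T_i$ and fixes $e_i,f_i$. If
$w\alpha_i=\alpha_j$, then $T_w(e_i)=e_j$ and $T_w(f_i)=f_j$.
\item[(D2)] For suitable signs $o(i)$, alternating along the diagram, put
\[
x^+_{i,r}=o(i)^rT_{\omega_i}^{-r}(e_i),\qquad
x^-_{i,r}=o(i)^rT_{\omega_i}^{r}(f_i).
\]
These are the images of the Drinfeld generators under a homomorphism
$U_{t_i}(\wh{\mathfrak{sl}}_2)\to U$ which intertwines $T_1$ with $T_i$. If
$\phi^\pm_{i,r}$ are the images of the Cartan--Drinfeld generators, then
\[
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}
\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{t_i-t_i^{-1}}.
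\]
\item[(D3)] The series $\phi^\pm_i(z)=\sum_r\phi^\pm_{i,r}z^{d_ir}$ commute.
Conjugation by either of them multiplies $\sum_rx^+_{j,r}w^{d_jr}$ and
$\sum_rx^-_{j,r}w^{d_jr}$ by expansions of products of functions
$(t^m-\zeta^sz/w)/(1-t^m\zeta^sz/w)$.
\end{itemize}

The joint eigenvalues of the $\phi_i^\pm(z)$ are called $\ell$-weights. Their
sum with multiplicities is the $t$-character, and it is multiplicative on
tensor products \cite{H}. For $U_t(\wh{\g'})$, the variable $Y_{i',a}$ stands
for the $\ell$-weight whose only non-trivial component is
\[
\psi_a(z)=t\,\frac{1-t^{-1}az}{1-taz},
\]
at the node $i'$. For suitable representatives $i'\in i$, an $\ell$-weight
$\Psi'$ of $U_t(\wh{\g'})$ gives an $\ell$-weight $\Psi$ of $U$ by
\begin{equation}\label{twist}
\Psi_i(z)=\prod_{s=0}^{d-1}\Psi'_{\sigma^s(i')}(\zeta^sz).
\end{equation}

\begin{thm}[\cite{H,NW}]\label{HNW}
Let $W$ be a simple finite-dimensional $U_t(\wh{\g'})$-module whose highest
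monomial has spectral parameters in $t^\Z$. There is a simple $U$-module
$W^{\on{tw}}$ whose $t$-character is obtained from that of $W$ by
\eqref{twist}.
\end{thm}

Hernandez \cite{H} proved this for Kirillov--Reshetikhin modules, and
Negu\c t and Wang \cite{NW} proved it in general. Theorem \ref{main} uses
only the first case.

\subsection{The integral form}
Let $U_\OO\subset U$ be the $\OO$-subalgebra generated by the
$e_i,f_i,k_i^{\pm1}$. It is a graded Hopf algebra. It contains the divided
powers, so it is stable under the braid group. Finitely generated
torsion-free $\OO$-modules are free, so $U_\OO$ is a free $\OO$-module and
has the usual triangular decomposition with respect to the Chevalley
generators. We define
\[
\A_t(\g)=U_\OO\otimes_\OO\kk .
\]
Let $\CC$ be its category of finite-dimensional modules of type $1$, on which
each $k_i$ is diagonalizable with eigenvalues in $t_i^\Z$. By Lemma
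\ref{serre} below, the Drinfeld--Jimbo presentation over $\kk$ gives the same
category.

Let $D^\pm$ and $D^0$ be the $\OO$-subalgebras generated by the
$x^\pm_{i,r}$ and by the $\phi^\pm_{i,r}$, respectively.

\begin{prop}\label{triang}
We have $U_\OO=D^-D^0D^+$.
\end{prop}

\begin{proof}
By (D2) and (D3), $D=D^-D^0D^+$ is the subalgebra of $U_\OO$ generated by the
$x^\pm_{i,r}$ and the $k_i^{\pm1}$. By (D1) it is stable under the
$T_{\omega_i}^{\pm1}$. For $j\neq i$,
\[
T_j^{\pm1}(x^+_{i,r})=o(i)^r\,T_{\omega_i}^{-r}T_j^{\pm1}(e_i)\in D,
\]
and similarly for $x^-_{i,r}$. The Chevalley generators of
$U_{t_i}(\wh{\mathfrak{sl}}_2)$ are Drinfeld generators up to powers of $k$
and units. Hence its Drinfeld generators span an $\OO$-algebra stable under
$T_1^{\pm1}$, and $T_i^{\pm1}(x^\pm_{i,r})\in D$ by (D2).

Thus $D$ is stable under the whole braid group. The root
$\alpha_0=\delta-\theta_s$ is conjugate under the extended affine Weyl group
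to a short simple root of $\g$. By (D1), $e_0,f_0\in D$.
\end{proof}

\subsection{Simple modules}
We identify $Y_{i,a}$, for $a\in\kk^\times$, with the $\ell$-weight of
$\A_t(\g)$ whose only non-trivial component, at the node $i$, is
\begin{equation}\label{frob}
\psi_a(z)^{d_i}=t_i\,\frac{1-t_i^{-1}a^{d_i}z^{d_i}}{1-t_ia^{d_i}z^{d_i}}.
\end{equation}
The equality holds because $\on{char}\kk=d$. Distinct monomials give distinct
$\ell$-weights, since $t$ is not a root of unity.

\begin{prop}\label{class}
Every simple module in $\CC$ is generated by a joint eigenvector of the
$\phi^\pm_{i,r}$ killed by the $x^+_{i,r}$. The $\ell$-weight of this vector
determines the module, and it is a dominant monomial.
\end{prop}

\begin{proof}
Take a joint eigenvector $w$ in a weight space of maximal weight. By
Proposition \ref{triang}, the universal module generated by such a vector has
a one-dimensional top weight space. Hence it has a unique simple quotient.

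For dominance we check that the argument of Chari and Pressley \cite{CP}
survives reduction. Fix $i$ and omit it from the notation. Put $v=t_i$ and
view $\phi^\pm$ as series in $y=z^{d_i}$. Let $kw=v^nw$. The elements
$x^+_{-1},x^-_1,k$ satisfy the relations of $U_v(\mathfrak{sl}_2)$, so
$n\geq0$ and $(x_1^-)^{n+1}w=0$.

Define $P(y)=\sum_{r\geq0}P_ry^r$ by $P_0=1$ and
$\phi^+(y)P(y)=kP(v^{-2}y)$. The $1-v^{-2r}$ are units, so $P_r\in D^0$. By
\cite[Proposition 3.5]{CP}, in $U_v(\wh{\mathfrak{sl}}_2)$ over $\mathbb K$ we
have
\begin{equation}\label{garland}
(x_0^+)^n(x_1^-)^{n+1}\equiv c_n\sum_{r=0}^n x^-_{n+1-r}P_r\,k^n
\end{equation}
modulo the left ideal generated by the $x^+_s$. Here $c_n$ is
$\pm[n]_v!\,[n+1]_v!$ times a power of $v$, so it is a unit.

This congruence holds over $\OO$. Indeed, reorder the difference of the two
sides as $X+X'$, where $X\in D^-D^0$ and $X'\in\sum_sU_\OO x_s^+$. The
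triangular decomposition over $\mathbb K$ gives $X=0$.

Let $Q(y)\in\kk[y]$ be the eigenvalue of $\sum_{r\leq n}P_ry^r$ on $w$. Apply
\eqref{garland} to $w$, and then apply all the $x_s^+$. We get
$Q(y)\phi^+(y)w=Q(y)\phi^-(y)w$. Both sides are therefore polynomials of
degree at most $n$, and they equal $v^nQ(v^{-2}y)w$ by the definition of $P$.
So the eigenvalues of $\phi^\pm$ are the expansions of $v^nQ(v^{-2}y)/Q(y)$.
The value at infinity is $v^{-n}$, whence $\deg Q=n$. Factoring $Q$ and using
\eqref{frob}, we obtain a dominant monomial.
\end{proof}

\subsection{The $t$-characters}
Let $\chi_t(M)$ be the sum of the $\ell$-weights of $M\in\CC$, with
multiplicities. If $L$ is a $U_\OO$-stable lattice in a finite-dimensional
$U$-module, then $\chi_t(L\otimes\kk)$ is the reduction of the $t$-character
of that module. To see this, intersect $L$ with a full flag stable under the
$\phi^\pm_{i,r}$.

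\begin{lem}\label{lattice}
The module $W^{\on{tw}}$ of Theorem \ref{HNW} has a $U_\OO$-stable lattice
$L$ with $L\otimes\kk\in\CC$, and $\chi_t(L\otimes\kk)$ is the folded
$t$-character of $W$.
\end{lem}

\begin{proof}
All eigenvalues of the $\phi^\pm_{i,r}$ on $W^{\on{tw}}$ lie in $\OO$. Let
$w$ be a highest weight vector and $L=U_\OO w$. By Proposition \ref{triang},
$L=D^-w$. The elements
$h_{i,\pm1}=\pm k_i^{\mp1}\phi^\pm_{i,\pm1}/(t_i-t_i^{-1})$ satisfy
\[
[h_{i,\pm1},x^-_{i,r}]=-(t_i+t_i^{-1})\,x^-_{i,r\pm1}.
\]
The characteristic polynomials of $\on{ad}h_{i,\pm1}$ on
$\on{End}W^{\on{tw}}$ have coefficients in $\OO$. By the Cayley--Hamilton
theorem, the operators $x^-_{i,r}$ span a finitely generated $\OO$-module.
Long products of them vanish, so $L$ is finitely generated. It is spanned by
weight vectors, and it spans $W^{\on{tw}}$.

Finally, $\zeta$ reduces to $1$. Hence \eqref{twist}, followed by reduction,
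sends $Y_{i',a}$ to the $\ell$-weight \eqref{frob}, which is $Y_{i,a}$.
\end{proof}

The next theorem contains Theorem \ref{main}(ii).

\begin{thm}\label{existence}\hfill
\begin{enumerate}
\item The simple modules in $\CC$ are parametrized by the dominant monomials,
and $\chi_t:K_0(\CC)\to\K(\g)$ is a ring isomorphism.
\item The triple $(\A_t(\g),\CC,\chi_t)$ is a realization.
\item The folded $t$-character of every finite-dimensional
$U_t(\wh{\g'})$-module with spectral parameters in $t^\Z$ is the
$t$-character of a module in $\CC$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (3) follows from Lemma \ref{lattice}. Applied to fundamental modules,
the lemma gives $V_i\in\CC$ with $\chi_t(V_i)=F_{i,1}$.

(1) For a dominant monomial $m=\prod_sY_{i_s,a_s}$, put
$E(m)=\bigotimes_sV_{i_s}(a_s)$, in any order. Lifting the $a_s$ to
$\OO^\times$, we see that $E(m)$ is the reduction of a lattice in a tensor
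product over $\mathbb K$. Hence $\chi_t(E(m))=\prod_sF_{i_s,a_s}$.

So $E(m)$ has one composition factor $L(m)$ with highest monomial $m$. By
Proposition \ref{class}, its other factors have smaller dominant highest
weights, and the $L(m)$ exhaust the simple modules. There are finitely many
dominant weights below a given one, so the classes $[E(m)]$ form a basis of
$K_0(\CC)$. The map $\chi_t$ takes it to the basis of Lemma \ref{dom}(1), and
it is multiplicative on tensor products of the $E(m)$.

(2) Conditions (R1) and (R2) are clear. The reduction of a
Kirillov--Reshetikhin module has $L(Y_{i,1}Y_{i,t^2})$ as a composition
factor and has dimension less than $(\dim V_i)^2$. Hence
$V_i\otimes V_i(t^2)$ is reducible.

The module $V_i$ has only one dominant monomial, so it is simple. Its dual is
simple of highest weight $\omega_i$, by (F2). Thus $V_i^*\simeq V_i(b)$ for
some $b$, and $V_i\otimes V_i(b)$ contains the trivial module. Lemma
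\ref{dom}(5) gives $b=t^{\pm h}$. Reducibility depends only on the class in
$K_0(\CC)$ and is invariant under shifts, so (R3) holds.
\end{proof}

\section{The obstruction in other characteristics}\label{obstruction}

In this section $\kk$ has arbitrary characteristic and $(\A,\CC,\chi)$ is any
realization of $\K(\g)$. The dual $V^*$ is the one for which
$\on{ev}:V^*\otimes V\to\kk$ and $\on{coev}:\kk\to V\otimes V^*$ are
homomorphisms.

\subsection{Duals and $R$-matrices}
By Lemma \ref{dom}(1), an element of $\K(\g)$ is determined by its dominant
monomials. By (R1), the length of a module is at most the number of dominant
monomials in its character. Call a module \emph{special} if its character
involves only spectral parameters in $t^\Z$ and has exactly one dominant
monomial. A special module is simple and is determined by that monomial.

\begin{lem}\label{factors}\hfill
\begin{enumerate}
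\item The module $V_j(t^{-1})\otimes V_j(t)$ has two composition factors.
They are special and non-isomorphic, and one of them is
$N_j=\bigotimes_{l\neq j}V_l^{\otimes(-C_{lj})}$.
\item We have $V_j^*\simeq V_j(t^{\pm h})$ for one of the signs, and
$V_j\otimes V_j^*$ has length two.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from (R3) and Lemma \ref{dom}(2),(3). Similarly, by Lemma
\ref{dom}(4), $V_j\otimes V_j(t^h)$ has length two and one of its factors is
trivial. This factor is a submodule or a quotient. So there is a non-zero map
$V_j^*\to V_j(t^h)$ or $V_j\to V_j(t^h)^*$. In each case one module is simple
and the dimensions agree, so the map is an isomorphism.
\end{proof}

The shift $V(z)$ makes sense for a unit $z$ of any commutative $\kk$-algebra.
We first take the field $\kk(z)$.

\begin{lem}\label{Rmat}
Let $V,W,W'$ be special. The $\kk(z)$-space of homomorphisms
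$V(z)\otimes W\to W'\otimes V(z)$ is zero if $W\not\simeq W'$. If $W=W'$, it
is spanned by an isomorphism.
\end{lem}

\begin{proof}
For $a\notin t^\Z$, the characters of $V(a)$ and $W$ involve disjoint sets of
variables, so their product has one dominant monomial. Thus $V(a)\otimes W$
and $W'\otimes V(a)$ are simple, and they are isomorphic exactly when
$W\simeq W'$. This proves the assertion at $z=a$, for infinitely many $a$.
Homomorphisms are the solutions of a linear system with coefficients in
$\kk[z^{\pm1}]$, whose rank drops at only finitely many points.
\end{proof}

We write such an isomorphism as $\check R=P\circ R$, where $P$ is the flip,
and call $R\in\on{End}(V\otimes W)\otimes\kk(z)$ an \emph{$R$-matrix} for
$(V,W)$. It is unique up to a scalar function.

\subsection{The index of a matrix}
This subsection is linear algebra. For a non-zero matrix $R$ over $\kk(z)$,
let $\on{ord}R$ be the least order at $z=1$ of its entries. For invertible
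$R$, put
\[
\dd(R)=-\on{ord}R-\on{ord}R^{-1}\geq0 .
\]
This number does not change when $R$ is multiplied by a scalar function. Call
$R$ \emph{pure} if $\dd(R)=0$. This means that $R$ is a power of $z-1$ times
a matrix which is regular and invertible at $z=1$.

Let $V,W$ be non-zero finite-dimensional $\kk$-vector spaces, and let $R$ act
on $V\otimes W\otimes\kk(z)$. Write $R^{\mathsf t}$ for the transpose in the
factor $W$, and set
\[
\Theta R=(R^{\mathsf t})^{-1},\qquad\Theta^{-1}R=(R^{-1})^{\mathsf t}.
\]
Call $R$ \emph{tame} if all the $\Theta^nR$, $n\in\Z$, are defined and
invertible, and all but finitely many of them are pure. Its \emph{index} is
then
\[
\Lambda(R)=\sum_{n\in\Z}(-1)^n\,\dd(\Theta^nR).
\]
The index is also unchanged by scalar functions.

\begin{lem}\label{index}\hfill
\begin{enumerate}
\item If $R$ on $V\otimes W$ and $R'$ on $V\otimes W'$ are tame, then
$R'_{13}R_{12}$ on $V\otimes(W\otimes W')$ is tame of index
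$\Lambda(R)+\Lambda(R')$.
\item Suppose that $R$ is tame and preserves $V\otimes W_1$, for a subspace
$0\neq W_1\subsetneq W$. Then the matrices induced on $V\otimes W_1$ and on
$V\otimes(W/W_1)$ are both tame of index $\Lambda(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $o_n=\on{ord}\Theta^nR$. The inverse of $\Theta^nR$ has the same entries
as $\Theta^{n-1}R$, so $\dd(\Theta^nR)=-o_n-o_{n-1}$. The sum telescopes:
\begin{equation}\label{tele}
\Lambda(R)=o_{-2N}-o_{2N}\qquad\text{for }N\gg0 .
\end{equation}

(1) We have $\Theta(R'_{13}R_{12})=(\Theta R)_{12}(\Theta R')_{13}$. So each
iterate of the product is the product of the iterates, in one of the two
orders. A product of pure matrices is pure, and the orders add. Now use
\eqref{tele}.

(2) Each $\Theta^nR$ is block triangular, and its diagonal blocks are the
iterates of the diagonal blocks of $R$. The diagonal blocks of a pure block
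triangular matrix are pure of the same order. Again use \eqref{tele}.
\end{proof}

\subsection{The pole orders symmetrize the Cartan matrix}
Let $R_{ij}^{(r)}$ be an $R$-matrix for $(V_i,V_j(t^r))$, and put
$\dd_{ij}(r)=\dd(R^{(r)}_{ij})$. Shifts commute with tensor products, so
$\check R^{(r)}_{ij}(z^{-1})^{-1}$ is proportional to
$\check R^{(-r)}_{ji}(z)$. Hence
\begin{equation}\label{sym}
\dd_{ij}(r)=\dd_{ji}(-r).
\end{equation}
We define
\[
n_i=\dd_{ii}(h)=\dd_{ii}(-h).
\]

If $V_i\otimes V_j(t^r)$ is simple, then $\dd_{ij}(r)=0$. Indeed, normalize
$\check R^{(r)}_{ij}$ to have order zero. Its value at $z=1$ is a non-zero
homomorphism from a simple module to one of the same dimension, so it is
invertible. By Lemma \ref{dom}(2),(4),
\begin{equation}\label{vanish}
\dd_{ij}(r)=0\quad\text{if }r=0,\ \text{ or }|r|>h,\
\text{ or }|r|=h\text{ and }i\neq j.
\end{equation}

\begin{prop}\label{symmetrize}
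We have $n_iC_{ij}=n_jC_{ji}$ for all $i,j\in I$.
\end{prop}

\begin{proof}
Let $W=V_j(t^r)$ and $R=R_{ij}^{(r)}$. The composition
\begin{equation}\label{mate}
(\on{ev}\otimes1\otimes1)(1\otimes\check R\otimes1)(1\otimes1\otimes\on{coev})
:\ W^*\otimes V_i(z)\to V_i(z)\otimes W^*
\end{equation}
is a homomorphism, and it equals $R^{\mathsf t}\circ P$. It is non-zero, and
both modules are simple for generic values of $z$, so it is invertible. Thus
$\Theta R$ is an $R$-matrix for $(V_i,W^*)$.

By Lemma \ref{factors}(2), $W$ is itself the dual of a shift of $V_j$, and
$\Theta^nR$ is an $R$-matrix for $(V_i,V_j(t^{r\pm nh}))$ for every $n\in\Z$.
By \eqref{vanish}, $R$ is tame, with index
\[
\Lambda_{ij}(r)=\sum_{n\in\Z}(-1)^n\,\dd_{ij}(r+nh).
\]
Formulas \eqref{sym} and \eqref{vanish} give
\begin{equation}\label{Lam}
\Lambda_{ij}(r)=\Lambda_{ji}(-r),\qquad\Lambda_{ij}(0)=-2n_i\delta_{ij}.
\end{equation}

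Now let $i\neq j$ and $M=V_j(t^{-1})\otimes V_j(t)$. The product of
$R^{(-1)}_{ij}$ and $R^{(1)}_{ij}$ gives an isomorphism
$V_i(z)\otimes M\to M\otimes V_i(z)$. By Lemma \ref{index}(1), its matrix has
index $\Lambda_{ij}(-1)+\Lambda_{ij}(1)$.

Let $M_1\subset M$ be a simple submodule. By Lemmas \ref{factors}(1) and
\ref{Rmat}, the induced map $V_i(z)\otimes M_1\to(M/M_1)\otimes V_i(z)$ is
zero. So our matrix is block triangular, and one of its diagonal blocks is an
$R$-matrix for $(V_i,N_j)$. By uniqueness, this block is proportional to the
product of the $R_{il}^{(0)}$ over the tensor factors of $N_j$. Lemma
\ref{index} and \eqref{Lam} now give
\[
\Lambda_{ij}(-1)+\Lambda_{ij}(1)=-\sum_{l\neq j}C_{lj}\Lambda_{il}(0)
=2n_iC_{ij}.
\]
The left hand side is symmetric in $i$ and $j$, by \eqref{Lam}.
\end{proof}

\subsection{The pole orders are powers of the characteristic}

\begin{prop}\label{power}
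Either $n_i=1$, or $\on{char}\kk=p>0$ and $n_i$ is a power of $p$.
\end{prop}

\begin{proof}
Write $V=V_i$, $n=n_i$ and $\varepsilon=z-1$. Since $V^*\simeq V(t^{\pm h})$,
there are homomorphisms
\[
S:V^*\otimes V(z)\to V(z)\otimes V^*,\qquad
S':V(z)\otimes V^*\to V^*\otimes V(z),
\]
regular and non-zero at $z=1$, with $SS'=\varepsilon^n$ and
$S'S=\varepsilon^n$.

\emph{Step 1: the elementary divisors of $S$.} The module $V\otimes V$ is
simple, so we can normalize $\check R^{(0)}_{ii}$ to be the identity at
$z=1$. We take for $S$ the corresponding map \eqref{mate}. Then
$S(1)=\on{coev}\circ\on{ev}$ has rank one. As $V\otimes V^*$ has length two,
$S(1)$ is not invertible, and so $n\geq1$.

The non-zero map $S'(1)$ kills the image of $\on{coev}$, and the quotient of
$V\otimes V^*$ by this image is simple. So $S'(1)$ has corank one. It follows
that the elementary divisors of $S$ at $z=1$ are
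$1,\varepsilon^n,\dots,\varepsilon^n$.

\emph{Step 2: small shifts are twists by characters.} Work over
$B=\kk[\varepsilon]/(\varepsilon^n)$. By Step 1, the image of $S$ is a free
$B$-module of rank one, generated by a lift of $\on{coev}(1)$. It is an
$\A$-submodule, so $\A$ acts on it by a character $\xi:\A\to B$ lifting the
counit. By adjunction we obtain a homomorphism
\begin{equation}\label{small}
\xi\otimes V\to V(1+\varepsilon).
\end{equation}
It lifts the identity of $V$, so it is an isomorphism.

\emph{Step 3: the group law.} Work over $B'=\kk[x,y]/(x^n,y^n)$, with maximal
ideal $\mathfrak m$, and put $z_1=1+x$, $z_2=1+y$. Let $\xi_1,\xi_2$ be
obtained from $\xi$ by $\varepsilon\mapsto x$ and $\varepsilon\mapsto y$.
Applying \eqref{small} twice, we get
\[
V(z_1z_2)\simeq(\xi_1\otimes V)(z_2)=\xi_1(z_2)\otimes V(z_2)
\simeq\xi_1(z_2)\otimes\xi_2\otimes V .
\]
Hence $V(z_1z_2)\otimes V^*$ contains a vector $v$, lifting $\on{coev}(1)$,
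on which $\A$ acts by a character lifting the counit.

Evaluate $S$ and $S'$ at $z=z_1z_2$. We claim that $S'v=0$. If not, the
leading term of $S'v$ in the $\mathfrak m$-adic filtration is a non-zero
invariant vector in a direct sum of copies of $V^*\otimes V$. But
\[
\on{Hom}_\A(\kk,V^*\otimes V)=\on{Hom}_\A(V^{**},V)=0,
\]
since $V^{**}\simeq V(t^{\pm2h})$ and $V$ are simple with different
characters. This proves the claim.

Applying $S$, we find $(z_1z_2-1)^nv=0$. The vector $v$ is part of a
$B'$-basis, so $(x+y+xy)^n=0$ in $B'$. The terms of degree $n$ give
$\binom nr=0$ in $\kk$ for all $0<r<n$. This holds only if $n=1$ or $n$ is a
power of the characteristic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Suppose that a realization exists. Choose nodes with $C_{ij}=-d$ and
$C_{ji}=-1$. By Proposition \ref{symmetrize}, $n_j=dn_i$. By Proposition
\ref{power}, $n_j$ is then a power of $\on{char}\kk$ divisible by the prime
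$d$. Therefore $\on{char}\kk=d$.
\end{proof}

\section{Tate cohomology and folded models}\label{tatesec}

We return to $\on{char}\kk=d$. The construction of Section \ref{exist} also
applies to the untwisted algebra $U_t(\wh{\g'})$, with the step \eqref{twist}
omitted. We denote the resulting Hopf algebra over $\kk$ by $U'$. Theorem
\ref{existence}(1) and Lemma \ref{Rmat} hold for it with the same proofs.

\subsection{A criterion for defining modules}
The following lemma is a variant of the Gabber--Kac theorem \cite{GK}.

\begin{lem}\label{serre}
Every finite-dimensional representation of type $1$ of the relations
\eqref{chev} over $\kk$ is a module over $\A_t(\g)$.
\end{lem}

\begin{proof}
Let $\widetilde U$ be the Hopf algebra over $\kk$ defined by \eqref{chev}
alone. Let $J$ be the common annihilator of its finite-dimensional modules of
type $1$; this is a Hopf ideal. By the triangular decomposition, the kernel
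of $\widetilde U\to\A_t(\g)$ is generated by its intersections $J^\pm$ with
the subalgebras generated by the $e_i$ and by the $f_i$. We show that
$J^+\subset J$; the case of $J^-$ is symmetric.

Suppose that $x\in J^+\setminus J$ is homogeneous of degree
$\beta=\sum_{i\in\wh I}m_i\alpha_i$, with $\sum m_i$ minimal. The components
of $\Delta(x)$ and the commutators $[f_i,x]$ vanish in $\A_t(\g)$. By
minimality, in $\widetilde U/J$ we have
\[
\Delta(x)=x\otimes1+k_\beta\otimes x,\qquad[f_i,x]=0 .
\]
By the first equality, the square of the antipode multiplies $x$ by
$t^{-(\beta,\beta)}$. It multiplies $e_i$ by $t^{-(\alpha_i,\alpha_i)}$, so
$(\beta,\beta)=\sum m_i(\alpha_i,\alpha_i)>0$.

Choose a module $M$ on which $x\neq0$. By the second equality, $x$ is a
lowest weight vector in $\on{End}M$ for the adjoint action of each
$U_{t_i}(\mathfrak{sl}_2)$. Hence $(\beta,\alpha_i)\leq0$ for all
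$i\in\wh I$, and $(\beta,\beta)\leq0$. This is a contradiction.
\end{proof}

\subsection{The Langlands dual action}
An \emph{equivariant module} is a finite-dimensional $U'$-module $W$ of type
$1$ with an operator $\sigma$, satisfying $\sigma^d=1$, which implements the
diagram automorphism. A simple module with $\sigma$-invariant highest
monomial has a unique such operator fixing the highest weight vector.

Put $N=1+\sigma+\dots+\sigma^{d-1}$ and $\T W=W^\sigma/NW$. We use three
elementary properties.
\begin{itemize}
\item[(T1)] The functor $\T$ vanishes on free $\kk[\sigma]$-modules. So if
$\sigma$ permutes the summands of a decomposition of $W$, only the stable
summands contribute to $\T W$.
\item[(T2)] Invariant operators on $W$ act on $\T W$. A norm
$\sum_s\sigma^sx\sigma^{-s}$ acts by zero, since it sends $w\in W^\sigma$ to
$N(xw)$.
\item[(T3)] Let $x\mapsto x_s$, $s\in\Z/d$, be pairwise commuting actions of
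an algebra on $W$, permuted cyclically by $\sigma$. Then
$x\mapsto\prod_sx_s$ is a ring homomorphism to $\on{End}\T W$ which raises
scalars to the power $d$. It is additive because the cross terms form free
orbits, $d$ being prime.
\end{itemize}
Call $W$ \emph{split} if, as a $\kk[\sigma]$-module, it is the sum of a
trivial module and a free one. This is automatic when $d=2$. For a
$\sigma$-invariant monomial $m$, let $\overline m$ be obtained by replacing
each $\prod_{i'\in i}Y_{i',a}$ with $Y_{i,a}$. We use the same signs $o(i)$
for $\g'$ and ${}^L\g$; they matter only when $d=3$.

\begin{thm}\label{tate}
Let $W,W'$ be equivariant modules.
\begin{enumerate}
\item The operators
\[
E_i=\prod_{i'\in i}e_{i'},\qquad F_i=\prod_{i'\in i}f_{i'},\qquad
K_i=\prod_{i'\in i}k_{i'}\qquad(i\in\wh I)
\]
make $\T W$ a module of type $1$ over $\A_t({}^L\g)=U_t({}^L\wh\g)$.
\item The natural map $\T W\otimes\T W'\to\T(W\otimes W')$ is a homomorphism
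of modules. It is an isomorphism if $W$ or $W'$ is split.
\item If $W_m$ denotes the $\ell$-weight subspace of $W$ for the monomial
$m$, then
\[
\chi_t(\T W)=\sum_{\sigma(m)=m}\dim\T(W_m)\;\overline m\ \in\K({}^L\g).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) By (T1), only $\sigma$-invariant weights contribute to $\T W$. So $K_i$
is diagonalizable with eigenvalues in $t^{|i|\Z}$. The sums
$\sum_{i'\in i}\alpha_{i'}$ have square length $2|i|$ and form a system of
simple roots of ${}^L\wh\g$, with the same null root as $\wh{\g'}$. This
gives all the relations \eqref{chev} except the one for $[E_i,F_i]$ with
$|i|=d$. By (T3),
\[
[E_i,F_i]=\frac{K_i-K_i^{-1}}{t^d-t^{-d}}
\]
in that case. Now apply Lemma \ref{serre} to ${}^L\g$.

(2) Modulo norms, the product
$\prod_{i'\in i}(e_{i'}\otimes1+k_{i'}\otimes e_{i'})$ equals
$E_i\otimes1+K_i\otimes E_i$, and similarly for $F_i$. The last assertion
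holds because the tensor product of a free $\kk[\sigma]$-module with any
module is free.

(3) On a finite-dimensional module, $T_i$ is implemented by Lusztig's
operator $\theta_i$ \cite[Sect.~5.2 and 41.2]{L}. Fix a bound on the weights.
Then $\theta_{i'}$ is given by a polynomial in $e_{i'},f_{i'},k_{i'}$ with
coefficients in $\mathbb F_d(t)$. By (T3), $\prod_{i'\in i}\theta_{i'}$ acts
on $\T W$ as the same polynomial in $E_i,F_i,K_i$, with $t$ replaced by
$t^{|i|}$. This is the operator $\theta_i$ of $\T W$.

The extended affine Weyl group of ${}^L\wh\g$ is the $\sigma$-fixed subgroup
of that of $\wh{\g'}$. Here $s_i=\prod_{i'\in i}s_{i'}$ and
$\omega_i=\sum_{i'\in i}\omega_{i'}$, and reduced expressions remain reduced.
By (D1) and (D2), $x^\pm_{i,r}$ therefore acts on $\T W$ as
$\prod_{i'\in i}x^\pm_{i',r}$.

Apply (T3) to the commuting copies of $U_t(\wh{\mathfrak{sl}}_2)$ at the
nodes $i'\in i$. It shows that $\phi_i^\pm(z)$ acts as
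$\prod_{i'\in i}\phi^\pm_{i'}(z)$. By (T1),
$\T W=\bigoplus_{\sigma(m)=m}\T(W_m)$. By \eqref{frob} for ${}^L\g$, whose
symmetrizers are the $|i|$, the only $\ell$-weight of $\T(W_m)$ is
$\overline m$.
\end{proof}

\subsection{Spin chains}
As in \cite{FHR}, call the simple $U'$-module with highest monomial
$\prod_{i'\in i}Y_{i',1}$ \emph{$\sigma$-fundamental}. It is special, by
Lemma \ref{dom}(2). Let $V,W_1,\dots,W_n$ be $\sigma$-fundamental and put
$W=W_1(a_1)\otimes\dots\otimes W_n(a_n)$.

Normalize the $R$-matrices so that they fix the products of highest weight
vectors. Let $u$ be a $\sigma$-invariant character of the weight lattice,
acting on weight spaces by its values. The transfer-matrix on $W$ is
\[
\mathbf t_V(z,u)=\on{Tr}_V\bigl(u\,R_{V,W_n}(z/a_n)\cdots R_{V,W_1}(z/a_1)\bigr).
\]

\begin{cor}\label{chains}
The modules $\T V$ and $\T W_s$ are fundamental modules over
$U_t({}^L\wh\g)$, and $\T W\simeq\bigotimes_s(\T W_s)(a_s)$. The operator
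$\mathbf t_V(z,u)$ induces on $\T W$ the transfer-matrix
$\mathbf t_{\T V}(z,u)$ of the XXZ-type model of ${}^L\wh\g$.
\end{cor}

\begin{proof}
By Theorem \ref{tate}(3), $\T V$ has the single dominant monomial $Y_{i,1}$.
So it is simple and fundamental. The image of $V^\sigma\cap(\sigma-1)V$ in
$\T V$ is a submodule which misses the highest weight, so it is zero. This
excludes Jordan blocks of $\sigma$ of size $2$ when $d=3$. Thus $V$ is split,
and so are the $W_s$. Shifts commute with $\T$, because $\sigma$ fixes the
node $0$. The isomorphism now follows from Theorem \ref{tate}(2).

By uniqueness, the normalized $R$-matrices commute with $\sigma$, and they
induce the normalized $R$-matrices for $(\T V,\T W_s)$. Write
$V=V_0\oplus V_1$, where $\sigma$ is trivial on $V_0\simeq\T V$ and permutes
a basis of $V_1$ freely. The part of the trace coming from $V_1$ is a norm in
$\on{End}W$, so it acts by zero on $\T W$. The part coming from $V_0$ induces
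the trace over $\T V$.
\end{proof}

\begin{rem}
Take any commutative algebra of operators on $W$ normalized by $\sigma$. By
(T1), $\T W$ is the Tate cohomology of the sum of the generalized eigenspaces
with $\sigma$-invariant eigenvalues. For the algebra of Hamiltonians, this
sum is the analogue of the space $W(u)$ of \cite[Sect.~5.3]{FHR}. So $W(u)$
has a canonical subquotient which is a $U_t({}^L\wh\g)$-module independent of
$u$.\qed
\end{rem}

\section{Examples}\label{examples}

Let $\g=C_2$ and $\g'=A_3$, so that $d=2$ and $h=4$.

\subsection{Poles of $R$-matrices}
Here $\wh\g^\vee=A_3^{(2)}$, and the fundamental modules have dimensions $4$
and $6$. In characteristic zero, the normalized $R$-matrices on
$V_1\otimes V_1$ and $V_2\otimes V_2$ have the denominators \cite{O}
\[
(z-t^2)(z+t^4),\qquad(z^2-t^4)(z^2-t^8).
\]
Modulo $2$ these become $(z-t^2)(z-t^4)$ and $(z-t^2)^2(z-t^4)^2$. The orders
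at $z=t^h$ are $1$ and $2$, in agreement with Propositions \ref{symmetrize}
and \ref{power}.

\subsection{Spaces of states}
Here ${}^L\wh\g=D_3^{(2)}$. The $\sigma$-fundamental modules $L(Y_{2,1})$ and
$L(Y_{1,1}Y_{3,1})$ have dimensions $6$ and $16$. Their Tate cohomologies are
the fundamental modules of dimensions $4$ and $6$.

For $W=L(Y_{1,1}Y_{3,1})^{\otimes2}$, the $\sigma$-invariant $\ell$-weight
subspaces have total dimension $54$. In \cite[Sect.~7.5]{FHR} the space of
states is nevertheless expected to be the $36$-dimensional tensor square of a
fundamental module. By Corollary \ref{chains}, this is exactly $\T W$.

\section{Connection to monomial crystals}\label{crystals}

Choose $s_i\in\{0,1\}$ with $s_i\neq s_j$ for adjacent nodes. Let
$\mathcal M$ be the monomial crystal of Nakajima and Kashiwara \cite{N2,K},
formed by the monomials in the $Y_{i,t^r}^{\pm1}$ with $r\equiv s_i\bmod2$;
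we use the conventions of \cite[Sect.~8]{FHR}. Let $u_{i,r}(m)$ be the
exponent of $Y_{i,t^r}$ in $m$. The definition of the crystal operators gives
three properties:
\begin{itemize}
\item if $\tilde f_im\neq0$, then $\tilde f_im=mA_{i,t^{r+1}}^{-1}$ for some
$r$ with $u_{i,r}(m)>0$;
\item if $\tilde e_im\neq0$, then $\tilde e_im=mA_{i,t^{r-1}}$ for some $r$
with $u_{i,r}(m)<0$;
\item if $m$ is right-negative, then $\tilde e_im\neq0$ for some $i$.
\end{itemize}
The connected component of a dominant monomial of weight $\lambda$ is
isomorphic to the simple crystal $\mathcal B(\lambda)$ \cite{N2,K}.

The following statement is \cite[Conjecture 8.2]{FHR}. By Theorem
\ref{existence}, it describes the $\ell$-weights of tensor products of
fundamental $\A_t(\g)$-modules. Its simply-laced analogue is due to Nakajima
\cite{N2}. We extract from his geometric argument a property that survives
folding.

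\begin{thm}\hfill
\begin{enumerate}
\item The set of monomials of any product of the $F_{i,t^r}$, with
$r\equiv s_i\bmod2$, is a subcrystal of $\mathcal M$.
\item For a dominant weight $\lambda=\sum\lambda_i\omega_i$, the set of
monomials of $\prod_iF_{i,t^{s_i}}^{\lambda_i}$ is the connected component of
the highest monomial. It is therefore isomorphic to $\mathcal B(\lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
Call a set $S$ of monomials \emph{saturated} if, for all $m\in S$ and all
$i,r$,
\[
u_{i,r}(m)>0\ \Rightarrow\ mA_{i,t^{r+1}}^{-1}\in S,\qquad
u_{i,r}(m)<0\ \Rightarrow\ mA_{i,t^{r-1}}\in S .
\]
A saturated subset of $\mathcal M$ is a subcrystal. If a sum of integers is
positive (or negative), then so is one of its terms. Hence products and
foldings of saturated sets are saturated. All coefficients are non-negative,
so no monomials cancel. For (1), it thus suffices to show that the monomials
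of a fundamental module of $U_t(\wh{\g'})$ form a saturated set.

Let $Y$ be its highest monomial, and let $j,l$ now denote nodes of $\g'$. Put
$Z_{j,r}=\C$ if $Y=Y_{j,t^r}$, and $Z_{j,r}=0$ otherwise. By \cite{N1}, the
multiplicity of $m=Y\prod A_{j,t^r}^{-v_{j,r}}$ is the dimension of the total
homology of a projective graded quiver variety. So $m$ occurs if and only if
this variety has a point.

A point is given by a graded representation $X$ of the preprojective algebra,
with $\dim X_{j,r}=v_{j,r}$ and arrows lowering $r$ by one, together with
maps $X_{j,r+1}\to Z_{j,r}$. The stability condition says that in each
complex
\[
X_{j,r+1}\xrightarrow{\ \alpha\ }Z_{j,r}\oplus\bigoplus_{l\sim j}X_{l,r}
\xrightarrow{\ \beta\ }X_{j,r-1}
\]
the map $\alpha$ is injective. Here $\beta$ vanishes on $Z_{j,r}$, and
$\beta\alpha=0$ is the preprojective relation. Stability also forces the
parity condition defining $\mathcal M$. Counting dimensions,
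\[
u_{j,r}(m)=\dim(\on{Ker}\beta/\on{Im}\alpha)-\dim\on{Coker}\beta .
\]
If $u_{j,r}(m)>0$, enlarge $X_{j,r+1}$ by one dimension inside
$\on{Ker}\beta$. If $u_{j,r}(m)<0$, replace $X_{j,r-1}$ by a hyperplane
containing $\on{Im}\beta$. Both operations preserve the relations and
stability. They give points for $mA_{j,t^{r+1}}^{-1}$ and $mA_{j,t^{r-1}}$,
respectively. This proves (1).

In (2), every monomial other than the highest one is right-negative by Lemma
\ref{dom}(2), so some $\tilde e_i$ does not kill it. These operators raise
the weight and preserve our finite set. Hence every monomial is connected to
the highest one.
\end{proof}

\end{document}
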